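\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\pn}{\operatorname{pn}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\EV}[1]{EV(#1)}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{A short proof of the Botler--Sambinelli theorem\\ on path decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gallai conjectured that the edges of a connected graph on \(n\) vertices can be partitioned into at most \(\ceil{n/2}\) paths.
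Lov\'asz, Pyber, and Fan confirmed this under successively weaker conditions on the \emph{E-subgraph}, the subgraph induced by the vertices of even degree.
Botler and Sambinelli extended these results to a family of E-subgraphs that may contain triangles and that includes all graphs of maximum degree at most~\(3\).
They showed that \(\floor{n/2}\) paths suffice in this case, apart from an explicit class of graphs whose E-subgraph is a single triangle.
We give a short, self-contained proof of their theorem.
It consists of one induction, in which the edges to be deleted are chosen so that no exceptional component has to be decomposed.

\bigskip
\noindent\textit{Keywords:} Graph, path decomposition, Gallai's Conjecture, E-subgraph, short proof.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Graphs in this paper are finite and simple.
A \emph{path decomposition} of a graph \(G\) is a set of paths whose edge sets partition \(E(G)\), and the \emph{path number} \(\pn(G)\) is the least size of such a set.
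The central problem about this parameter is the following (see~\cite{Lovasz68}).

\begin{conjecture}[Gallai]\label{conj:gallai}
Every connected graph \(G\) on \(n\) vertices satisfies \(\pn(G)\leq\ceil{n/2}\).
\end{conjecture}

One line of work on Conjecture~\ref{conj:gallai} restricts the \emph{E-subgraph} \(\EV{G}\), which is the subgraph of \(G\) induced by the vertices of even degree.
It began with three results.

\begin{theorem}[Lov\'asz~\cite{Lovasz68}; Pyber~\cite{Pyber96}; Fan~\cite{Fan05}]\label{thm:seminal}
A graph \(G\) on \(n\) vertices satisfies \(\pn(G)\leq\floor{n/2}\) in each of the following cases:
\begin{enumerate}[(a)]
\item \(\EV{G}\) has at most one vertex;
\item \(\EV{G}\) is a forest;
\item the blocks of \(\EV{G}\) are triangle-free and have maximum degree at most \(3\).
\end{enumerate}
\end{theorem}

Botler and Sambinelli~\cite{BoSa} found a way to allow triangles.
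A graph belongs to their family \(\cG\) if all its blocks have maximum degree at most \(3\) and, in each component of maximum degree at least \(4\), at most one block contains a triangle.
We call a graph \emph{admissible} if it is a subgraph of a member of \(\cG\).
Thus all graphs of maximum degree at most \(3\) are admissible, and so are the E-subgraphs in Theorem~\ref{thm:seminal}.

\begin{theorem}[Botler and Sambinelli~\cite{BoSa}]\label{thm:weak}
Every connected graph \(G\) on \(n\) vertices with an admissible E-subgraph satisfies \(\pn(G)\leq\ceil{n/2}\).
\end{theorem}

Under hypotheses of other kinds, Conjecture~\ref{conj:gallai} is known for graphs of maximum degree at most \(5\)~\cite{BonamyPerrett}, for \(2\)-degenerate graphs~\cite{AntoBasavaraju}, for planar graphs~\cite{BBB}, and, recently, for \(K_5\)-minor-free graphs~\cite{ZhangLiuHong}.

A graph \(G\) with \(\pn(G)\leq\floor{|V(G)|/2}\) is a \emph{Gallai graph}.
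Once triangles are allowed in the E-subgraph, some graphs fail to be Gallai graphs: \(K_3\) and \(K_5-e\) are examples.
Following~\cite{BoSa}, we call \(G\) a \emph{SET graph} (for \emph{single even triangle}) if \(\EV{G}\) is a triangle and each of the other vertices has at least two neighbors in it.
The main theorem of~\cite{BoSa}, from which Theorem~\ref{thm:weak} follows, says that there are no other exceptions.

\begin{theorem}[Botler and Sambinelli~\cite{BoSa}]\label{thm:strong}
Every connected graph with an admissible E-subgraph is a Gallai graph or a SET graph.
\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:strong}.
The obstacle to an induction is that deleting edges may create a component that is a SET graph.
In the proof in~\cite{BoSa}, the only earlier one that we know, such components are absorbed into the rest of the graph.
This requires an enlarged family of exceptional graphs, special decompositions for them, and a study of how they can be attached.
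The argument runs through two inductions and thirteen claims.

We keep the outline of~\cite{BoSa}: the E-subgraph of a minimal counterexample is reduced to disjoint triangles, and then edges are deleted and restored at vertices of odd degree.
We also keep its tools, which are due to Lov\'asz and Fan.
Three changes bring the proof down to one induction and four claims.
First, nothing is absorbed.
If a deletion inside the E-subgraph creates a SET component, then this component exhibits another deletion that creates none (Claim~\ref{claim:triangles}).
Second, an odd vertex with neighbors in several components of the E-subgraph is handled by a single count, in which only the last restored edge needs attention (Claim~\ref{claim:star}).
Third, an edge between two odd vertices is handled by reusing one of the deletions from the first stage (Claim~\ref{claim:edge}).
This replaces the long case analysis that ends the first induction of~\cite{BoSa}.
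We assume no earlier result on path decompositions, not even Theorem~\ref{thm:seminal}.

Section~\ref{sec:lemmas} contains three lemmas, Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:strong} and~\ref{thm:weak}, and Section~\ref{sec:concluding} discusses the scope of the argument.

\smallskip
\noindent\textbf{Notation.}
Undefined terms are as in~\cite{BoMu08}.
Bridges and isolated vertices count as blocks, and a \emph{leaf block} is a block containing at most one cut vertex.
For \(F\subseteq E(G)\), we write \(V(F)\) for the set of vertices incident to \(F\), and \(G\setminus F\) for the graph \((V(G),E(G)\setminus F)\).
A vertex is \emph{odd} or \emph{even} according to its degree, and the \emph{E-degree} of an even vertex is its degree in the E-subgraph.

Paths in a decomposition \(\D\) have at least one edge.
An \emph{end at \(v\)} is a pair \((P,v)\) in which \(v\) is an end vertex of \(P\in\D\), and \(\D(v)\) is the number of ends at \(v\).
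A vertex \(v\) is \emph{passing} if \(\D(v)=0\).
Since \(\D(v)\equiv d(v)\pmod 2\), only even vertices can be passing.

\section{Technical Lemmas}\label{sec:lemmas}

We restore deleted edges by the following operation, which is Fan's notion of an addible set of edges~\cite{Fan05}.

\begin{definition}\label{def:move}
Let \(\D\) be a path decomposition of a graph \(G\), let \(u\in V(G)\), and let \(A\subseteq V(G)\setminus(N(u)\cup\{u\})\).
The \emph{move} \(A\to u\) is \emph{available} if the graph obtained from \(G\) by joining \(u\) to all of \(A\) has a path decomposition with one end fewer at each vertex of \(A\), with \(|A|\) more ends at \(u\), and with as many ends as \(\D\) at every other vertex.
To \emph{make} the move is to pass to this graph and decomposition.
We write \(v\to u\) for \(\{v\}\to u\).
\end{definition}

A move does not change the number of paths.
During a sequence of moves, \(\D\) always denotes the current decomposition.
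The next lemma is due to Fan~\cite[Lemmas~3.4 and~3.6]{Fan05} and rests on a construction of Lov\'asz~\cite{Lovasz68}.
We include its proof.

\begin{lemma}\label{lemma:moves}
Let \(\D\) be a path decomposition of a graph \(G\), let \(u\in V(G)\), and let \(v\in S\subseteq V(G)\setminus(N(u)\cup\{u\})\).
\begin{enumerate}[(a)]
\item If \(u\) has fewer than \(\D(v)\) passing neighbors, then \(v\to u\) is available.
\item If no vertex of \(S\cup N(u)\) is passing, then \(A\to u\) is available for some \(A\subseteq S\) with \(v\in A\) and \(|A|\geq|S|/2\).
\end{enumerate}
\end{lemma}

\begin{proof}
Fix one end at each non-passing neighbor of \(u\).
If \(u\in V(P)\) and \(x\neq u\), we say that the end \((P,x)\) \emph{points to} the vertex that precedes \(u\) when \(P\) is traversed from \(x\).
No two ends point to the same vertex \(y\), because the edge \(yu\) determines both the path and the direction.
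A \emph{chain} is a maximal sequence of ends \((P_0,x_0),(P_1,x_1),\ldots\) in which \(x_0\in S\) and each later term is the fixed end at the vertex to which the previous term points.
An end has at most one possible predecessor, and an end at a vertex of \(S\) has none.
Hence chains are finite, and chains with different first terms are disjoint.
The last term \((P_k,x_k)\) of a chain either points to a passing neighbor of \(u\) or satisfies \(u\notin V(P_k)\).
In the second case we call the chain \emph{good}.

Given a good chain, replace the edge \(ux_{i+1}\) of \(P_i\) by \(ux_i\) for each \(i<k\), and add \(ux_k\) to \(P_k\).
Each replacement reverses the part of \(P_i\) on one side of \(u\), so that it ends at \(x_{i+1}\) instead of \(x_i\), and it leaves the other side alone.
We therefore obtain paths, even if a path is altered from both of its ends, and the net effect is the move \(x_0\to u\).
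For the same reason, several disjoint good chains can be used at once, provided that their last paths are distinct.

In (a), there are \(\D(v)\) chains starting at \(v\), and no two of them stop by pointing to the same passing vertex, so one of them is good.
In (b), choose one chain starting at each vertex of \(S\).
All these chains are good, and a path is the last path of at most two of them.
Keep one chain for each last path, including the chain that starts at \(v\).
\end{proof}

Whenever we make a move of the form \(v\to u\), it is justified by Lemma~\ref{lemma:moves}(a).
Usually \(u\) has no passing neighbor, and then one end at \(v\) is enough.

\subsection{Reducing lemmas}

The three deletions below come from Fan's argument~\cite{Fan05}, and all of them are used in~\cite{BoSa}.

\begin{definition}\label{def:reduction}
Let \(u\) be an even vertex of \(G\).
A \emph{reduction at \(u\)} is a set \(F\) of edges of one of the following types (see Figure~\ref{fig:reductions}).
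\begin{enumerate}[1.]
\item \(F=\{ux\}\), where \(x\) is the only even neighbor of \(u\).
\item \(F=\{ux,yz\}\), where \(u\) has exactly two even neighbors \(x\) and \(y\), and \(z\) is the only even neighbor of \(y\) outside \(\{u,x\}\).
\item \(F=\{ux,uy,uz\}\), where \(u\) has exactly three even neighbors \(x\), \(y\), \(z\), of which \(y\) and \(z\) have E-degree at most \(3\).
\end{enumerate}
In each case \(\EV{G\setminus F}=\EV{G}-V(F)\).
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill=black,inner sep=0pt,minimum size=2mm},
                    del/.style={line width=1.6pt,red}]
\begin{scope}
  \node[dot,label=below:\(u\)] (u1) at (0,0) {};
  \node[dot,label=above:\(x\)] (x1) at (0,1.1) {};
  \draw[del] (u1)--(x1);
  \node at (0,-1) {Type 1};
\end{scope}
\begin{scope}[xshift=3.2cm]
  \node[dot,label=below:\(u\)] (u2) at (0,0) {};
  \node[dot,label=above:\(x\)] (x2) at (-0.7,1.1) {};
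  \node[dot,label=above:\(y\)] (y2) at (0.7,1.1) {};
  \node[dot,label=above:\(z\)] (z2) at (2,1.1) {};
  \draw[del] (u2)--(x2) (y2)--(z2);
  \draw (u2)--(y2);
  \draw[dashed] (x2)--(y2);
  \node at (0.5,-1) {Type 2};
\end{scope}
\begin{scope}[xshift=8.4cm]
  \node[dot,label=below:\(u\)] (u3) at (0,0) {};
  \node[dot,label=above:\(x\)] (x3) at (-1,1.1) {};
  \node[dot,label=above:\(y\)] (y3) at (0,1.1) {};
  \node[dot,label=above:\(z\)] (z3) at (1,1.1) {};
  \draw[del] (u3)--(x3) (u3)--(y3) (u3)--(z3);
  \node at (0,-1) {Type 3};
\end{scope}
\end{tikzpicture}
\caption{The reductions at \(u\), drawn in thick red. All vertices shown are even, and the dashed edge may be absent.}
\label{fig:reductions}
\end{figure}

\begin{lemma}\label{lemma:restore}
If \(F\) is a reduction at a vertex \(u\) of \(G\), then \(G\) has a path decomposition \(\D\) with \(|\D|=\pn(G\setminus F)\) and \(\D(u)\geq2\).
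\end{lemma}

\begin{proof}
Start with a smallest path decomposition of \(G\setminus F\).
In this graph all vertices of \(V(F)\) are odd, so each of them has an end.
For type~1, make the move \(x\to u\).
For type~2, make the move \(z\to y\), noting that \(y\) has no even neighbor.
Now the only even neighbor of \(u\) is \(y\), which has at least two ends, so we can make the move \(x\to u\).
For type~3, Lemma~\ref{lemma:moves}(b) gives a move \(A\to u\) with \(x\in A\subseteq\{x,y,z\}\) and \(|A|\geq2\), after which \(\D(u)\geq3\).
If an edge is still missing, say \(uz\), then \(z\) has at most two even neighbors in \(G\setminus\{uz\}\), and we finish with \(u\to z\).
\end{proof}

\begin{lemma}\label{lemma:exists}
If \(\EV{G}\) is admissible and has a component \(C\) that is neither a single vertex nor a triangle, then \(G\) has a reduction.
\end{lemma}

\begin{proof}
Assume that there is no reduction of type~1 or~3.
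If \(\Delta(C)\leq3\), then \(C\) is a cycle of length at least \(4\), and we have a reduction of type~2.
So let \(c\) be a vertex of degree at least \(4\) in \(C\), and let \(C\subseteq H\in\cG\).
The edges of \(C\) at \(c\) do not all lie in one block of \(H\), so \(C-c\) meets two components of \(H-c\).
Hence \(C\) has two leaf blocks that lie in different blocks of the same component of \(H\).
By the definition of \(\cG\), one of these leaf blocks, say \(K\), is triangle-free.

Let \(w\) be the cut vertex of \(C\) in \(K\).
The vertices of \(K-w\) have all their even neighbors in \(K\), so their E-degrees are at most \(3\).
By our assumption, these E-degrees all equal~\(2\).
Take adjacent vertices \(u\) and \(y\) of \(K-w\), and let \(x\) and \(z\) be their other even neighbors, respectively.
Since \(K\) is triangle-free, \(x\neq z\), and \(\{ux,yz\}\) is a reduction of type~2.
\end{proof}

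\section{Graphs with admissible E-subgraphs}\label{sec:main}

We show that the E-subgraph of a minimal counterexample consists of disjoint triangles, and then that one of these triangles is adjacent to all the other vertices.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let \(G\) be a counterexample with as few edges as possible, and put \(n=|V(G)|\).
Applying minimality to each component gives the following.
\begin{enumerate}[(I)]
\item A graph with fewer edges than \(G\), with an admissible E-subgraph, and with no SET component is a Gallai graph.
\end{enumerate}
If \(\emptyset\neq F\subseteq E(G)\), then every component of \(G\setminus F\) meets \(V(F)\), because \(G\) is connected.
In a SET graph, \emph{every} vertex has at least two even neighbors.
So (I) has the following special case.
\begin{enumerate}[(I)]
\setcounter{enumi}{1}
\item If \(\emptyset\neq F\subseteq E(G)\), \(\Delta(\EV{G\setminus F})\leq2\), and each vertex of \(V(F)\) has at most one even neighbor in \(G\setminus F\), then \(G\setminus F\) is a Gallai graph.
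\end{enumerate}

The first claim is a case of Lov\'asz's theorem, and the subdivision of an edge in its proof is his idea.

\begin{claim}\label{claim:even}
\(G\) has an even vertex.
\end{claim}

\begin{proof}
Otherwise \(n\) is even and, as \(G\neq K_2\), some vertex \(u\) has two neighbors \(v\) and \(w\).
Subdivide \(uv\) with a new vertex \(z\), and delete \(uz\) and \(uw\).
The resulting graph has fewer edges than \(G\), and \(w\) is its only even vertex.
By (I), it decomposes into at most \(\floor{(n+1)/2}=n/2\) paths.
Make the moves \(u\to w\) and \(z\to u\); each time, the receiving vertex is the only even vertex.
Now \(z\) has lost its only end, so replacing \(uzv\) by \(uv\) gives a decomposition of \(G\) into at most \(n/2\) paths, a contradiction.
\end{proof}

\begin{claim}\label{claim:triangles}
Each component of \(\EV{G}\) is a single vertex or a triangle.
\end{claim}

\begin{proof}
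Otherwise \(G\) has a reduction \(F\), by Lemma~\ref{lemma:exists}.
By Lemma~\ref{lemma:restore} and (I), the deletion of \emph{any} reduction leaves a SET component.
Let \(H\) be a SET component of \(G\setminus F\), let \(T\) be the set of its three even vertices, and let \(W=V(H)\cap V(F)\neq\emptyset\).
The vertices of \(H\) that are even in \(G\) are those of \(T\cup W\), and \(T\cap V(F)=\emptyset\).
Each vertex of \(W\) has at least two neighbors in \(T\).
Hence \(T\cup W\) induces a \(2\)-connected subgraph of \(\EV{G}\), which must have maximum degree at most \(3\).
Two vertices of \(W\) would have a common neighbor in \(T\), of degree at least \(4\) in this subgraph, so \(W\) consists of a single vertex~\(a\).

Write \(T=\{x,y,z\}\), with \(x\) and \(y\) adjacent to \(a\).
No edge of \(F\) meets \(T\), so all even neighbors of \(x\), \(y\), and \(z\) in \(G\) lie in \(\{a,x,y,z\}\).
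Thus \(F'=\{xa,xy,xz\}\) is a reduction at \(x\).
In \(G\setminus F'\), neither \(x\) nor \(y\) has an even neighbor, and both \(a\) and \(z\) are adjacent to \(y\).
So every component of \(G\setminus F'\) contains \(x\) or \(y\), and none is a SET graph, a contradiction.
\end{proof}

From now on, a \emph{piece} is a component of \(\EV{G}\), and a \emph{triangle} is a piece with three vertices.

\begin{claim}\label{claim:star}
The set of even neighbors of an odd vertex is empty or consists of two or three vertices of one triangle.
\end{claim}

\begin{proof}
Otherwise there is an odd vertex \(u\) whose set \(N\) of even neighbors has size \(1\) or meets at least two pieces.
We first choose a nonempty set \(S\subseteq N\) such that
\begin{enumerate}[(i)]
\item \(|S|=1\), or at least two pieces contain an odd number of vertices of \(S\); and
\item \(S=N\), or \(|S|\) is even.
\end{enumerate}
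Let \(p\) be the number of pieces containing an odd number of vertices of \(N\).
If \(|N|=1\) or \(p\geq2\), take \(S=N\).
If not, there are \(2-p\) triangles that contain exactly two vertices of \(N\) each, and we obtain \(S\) from \(N\) by discarding one vertex in each of them.
Then exactly two pieces contain an odd number of vertices of \(S\), so (i) and (ii) hold.

Call a triangle \emph{thin} if it contains exactly one vertex of \(S\).
Label each thin triangle \(xyz\) so that \(x\in S\) and \(z\notin N\), and let \(M\) be the set of the edges \(yz\).
Note that each vertex of \(N\setminus S\) is the vertex \(y\) of a thin triangle.
Put \(F=M\cup\{us\colon s\in S\}\).
Deleting \(F\) makes the vertices of \(S\cup V(M)\) odd, and changes no other parity except possibly that of \(u\).
So \(u\) has no even neighbor in \(G\setminus F\), the thin triangles become entirely odd, and at most one vertex stays even in any other piece that meets \(S\).
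By (II), \(G\setminus F\) has a decomposition \(\D\) into at most \(\floor{n/2}\) paths.
We reach a contradiction by restoring \(F\).

First make the move \(z\to y\) in each thin triangle.
It is available because all current neighbors of \(y\) are odd.
This includes \(u\): if \(y\) is adjacent to \(u\), then \(|S|\) is even by (ii).
Afterwards each \(y\) has at least two ends, so no vertex of \(N_G(u)\) is passing.
Next, Lemma~\ref{lemma:moves}(b) gives a partition \(S=A\cup B\) with \(|A|\geq|B|\) and a move \(A\to u\), which we make.
We may assume that \(B\neq\emptyset\), and hence \(|S|\geq2\).

It remains to make the moves \(u\to s\) for \(s\in B\), one at a time.
Let \(r=\D(u)-|B|\) be the number of ends that this would leave at \(u\).
Then \(r\geq|A|-|B|\geq0\), and \(r\) is odd because \(d_G(u)\) is odd.
So \(u\) has \(r+1\geq2\) ends before the last move, and at least three before each earlier one.
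The passing neighbors of \(s\) lie in its own piece, so there are at most two of them.
Thus, in any order, only the last move can fail, and only if \(r=1\).

If \(r=1\), then \(|A|-|B|\leq1\), so by (i) some piece contains more vertices of \(B\) than of~\(A\).
Leave a vertex \(s\in B\) of this piece for last.
If the piece is a triangle, then either it is thin, and its vertex \(y\) still has two ends, or it contains a second vertex of \(B\), which has already received an end.
In every case \(s\) has at most one passing neighbor, and the last move is available too.
\end{proof}

\begin{claim}\label{claim:edge}
Let \(u\) and \(v\) be adjacent odd vertices.
If \(u\) has a neighbor in a triangle \(T\), then so does \(v\).
\end{claim}

\begin{proof}
Suppose not.
If \(v\) has no even neighbor, put \(L=\{uv\}\).
Otherwise, by Claim~\ref{claim:star}, the even neighbors of \(v\) lie in a triangle \(abc\) other than \(T\), where we may assume that \(a\) is adjacent to \(v\), and we put \(L=\{uv,va,bc\}\).
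Let \(G'=G\setminus L\).

By Claim~\ref{claim:star}, the set \(V(T)\cup\{u\}\) induces a component of \(\EV{G'}\) isomorphic to \(K_4-e\) or \(K_4\).
So \(G'\) has a reduction \(F\) at \(u\), of type~2 or~3, with \(V(F)=V(T)\cup\{u\}\).
The even vertices of \(G\setminus(L\cup F)\) are those of the pieces not meeting \(V(L\cup F)\), together with \(v\) if \(L=\{uv\}\).
In this graph no vertex of \(V(L\cup F)\) has an even neighbor, and (II) applies.
By Lemma~\ref{lemma:restore}, \(G'\) has a decomposition \(\D\) into at most \(\floor{n/2}\) paths with \(\D(u)\geq2\).

Since \(v\) has no even neighbor in \(G'\), we can make the move \(u\to v\).
If \(L=\{uv\}\), this restores \(G\).
Otherwise \(a\) has no even neighbor at this point, and we pass the new end on by the move \(v\to a\).
Now \(c\) is odd, and the only even neighbor of \(b\) is \(a\), which has just received an end.
So the move \(c\to b\) restores \(G\).
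In both cases \(\pn(G)\leq\floor{n/2}\), a contradiction.
\end{proof}

By Claim~\ref{claim:even}, there is a piece \(T\).
If it were a single vertex, any neighbor of it would violate Claim~\ref{claim:star}, so \(T\) is a triangle.
Let \(X\) be the set of odd vertices with a neighbor in \(T\).
By Claims~\ref{claim:star} and~\ref{claim:edge}, no edge leaves \(V(T)\cup X\), so this set is all of \(V(G)\).
By Claim~\ref{claim:star}, each vertex of \(X\) has at least two neighbors in \(T\).
Hence \(G\) is a SET graph, contrary to its choice.
\end{proof}

Gallai's bound now follows by the usual device of adding a pendant edge.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Theorem~\ref{thm:strong}, we may assume that \(G\) is a SET graph.
Join a new vertex to one of its even vertices.
The E-subgraph of the new graph is a single edge, so Theorem~\ref{thm:strong} decomposes this graph into at most \(\floor{(n+1)/2}=\ceil{n/2}\) paths.
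Deleting the pendant edge only shortens or removes one of them.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Outside Lemma~\ref{lemma:exists}, we used only three facts about admissible graphs: they are closed under taking subgraphs, they include all graphs of maximum degree at most \(2\), and their blocks have maximum degree at most \(3\).
Theorems~\ref{thm:weak} and~\ref{thm:strong} therefore hold for any family with these properties for which Lemma~\ref{lemma:exists} is true.

One such family consists of the graphs whose blocks have maximum degree at most \(3\) and in which each component has at most one triangle containing a vertex of degree at least \(4\).
Indeed, if there is no reduction, then the argument of Lemma~\ref{lemma:exists} shows that every leaf block of \(C\) is a triangle.
As \(C\) is not itself a triangle, it has two leaf blocks.
The cut vertex of one of them has E-degree \(3\), which gives a reduction of type~3.
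This family has members that are not admissible, such as four disjoint triangles, each joined by one edge to a common new vertex.

Botler and Sambinelli~\cite{BoSa} proposed two further cases of Conjecture~\ref{conj:gallai}: E-subgraphs of maximum degree at most \(4\), and arbitrary E-subgraphs whose blocks have maximum degree at most \(3\).
Our argument settles neither.
Two triangles sharing a vertex form an E-subgraph that falls under both cases and has no reduction.

\end{document}
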